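\documentclass[reqno,11pt]{amsart}
\usepackage[margin=25truemm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\def\CC{{\mathbb C}}
\def\EE{{\mathbb E}}
\def\HH{{\mathbb H}}
\def\ZZ{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cF{{\mathcal F}}
\def\cH{{\mathcal H}}
\def\cO{{\mathcal O}}
\def\cT{{\mathcal T}}
\def\p{{\partial}}
\def\tpi{2\pi\sqrt{-1}}
\def\tE{\widetilde{\EE}}
\def\tW{\widetilde{W}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}
\title{A short construction of the Frobenius manifold for the nodal quiver}
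\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nakago, Shiraishi and Takahashi showed that $\tpi\,dz$ is a primitive form for the unfolding of the Weierstrass $\wp$-function, and that its Frobenius manifold is the one given by the invariants of the elliptic Weyl group of type $A_1^{(1,1)*}$. We give a short proof based on the quasi-periodicity of an antiderivative of the unfolding. The product comes from one application of Liouville's theorem, and each of the two flat metrics from one application of the residue theorem. The proof uses neither the differential equations of the $\wp$-function, theta functions and Eisenstein series, nor the general theory of Hurwitz Frobenius manifolds.
\end{abstract}
\maketitle

\section{Introduction}

Frobenius manifolds, as axiomatized by Dubrovin \cite{Du1}, go back to two constructions of K.~Saito. The first starts from an unfolding of a function and a primitive form \cite{Sa1}. The second starts from a reflection group and an invariant metric; it has been carried out for elliptic Weyl groups \cite{Sa2,Sat}, extended affine Weyl groups \cite{DZ} and Jacobi groups \cite{Be}. When the group is the monodromy group of the unfolding, the period map is expected to identify the two.

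Nakago, Shiraishi and Takahashi \cite{NST} established this for the mirror of the nodal quiver. Their unfolding is
\[
F=s_1+\frac{s_2^2}{(\tpi)^2}\,\wp(z;1,\tau),\qquad (s_1,s_2,\tau)\in M:=\CC\times\CC^*\times\HH .
\]
Their group is the elliptic Weyl group $\tW$ of type $A_1^{(1,1)*}$. It acts on $\tE=\{(\phi,x,\tau)\in\CC^2\times\HH\}$ and preserves a constant form $g_{\tW}$ on the cotangent bundle (see Section~\ref{sec:weyl}). Write $\tE^o$ for the open subset $x\notin\ZZ+\ZZ\tau$.

\begin{thm*}[{\cite[Corollaries~4.6 and~4.34, Proposition~4.7]{NST}}]\leavevmode
\begin{enumerate}
\item[(i)] The class $[\tpi\,dz]$ is a primitive form for $F$ with minimal exponent $0$. It gives $M$ an everywhere semi-simple Frobenius structure of rank $3$ and dimension $1$, with flat coordinates
\begin{equation}\label{eq:t}
t_1=s_1+\tfrac1{12}s_2^2E_2(\tau),\qquad t_2=s_2,\qquad t_3=\tpi\,\tau
\end{equation}
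and potential
\begin{equation}\label{eq:pot}
\cF=\tfrac12t_1^2t_3+t_1t_2^2-\tfrac1{24}t_2^4E_2(\tau).
\end{equation}
\item[(ii)] The basic invariants identify $\tE/\!/\tW$ with $\CC^2\times\HH$ and $\tE^o/\tW$ with $M$. There is a unique Frobenius structure on $\tE/\!/\tW$ with intersection form $g_{\tW}$, unit $\p/\p t_1$ and Euler vector field $(\tpi)^{-1}\p/\p\phi$. Its restriction to $M$ is the structure in {\rm(i)}.
\end{enumerate}
\end{thm*}

The proof in \cite{NST} computes the multiplication table, the matrix of $g_{\tW}$ and its Christoffel symbols entry by entry. It draws on the Weierstrass equation, the equations of Ramanujan and Chazy, the $\tau$-derivatives of $\zeta$ and $\wp$, and the heat equation. Another route goes through general theory. Up to normalization, \eqref{eq:pot} is Dubrovin's potential for a Hurwitz space of genus one \cite[Appendix~C, Lecture~5]{Du1}. Milanov \cite{M} proved that Dubrovin's primary differentials are primitive forms, and the analogue of (ii) for Jacobi groups is due to Dubrovin \cite[Appendix~J]{Du1} and Bertola \cite{Be}.

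The present paper gives a proof that needs none of these equations or theorems. Put $w=\tpi\,z$, and let $\Psi$ be the odd antiderivative of $F$ with respect to $w$. Along the two periods, $\Psi$ increases by $\tpi\,t_1$ and by $t_1t_3+t_2^2$. These increments are linear and quadratic in $t$. Together with two Laurent coefficients of $\Psi$, this forces the identity
\begin{equation}\label{eq:intro}
\p_aF\,\p_bF=\sum_{c=1}^3(\p_a\p_bG^c)\,\p_cF+(\p_a\p_b\Psi)\,\p_wF,\qquad \p_a=\p/\p t_a,
\end{equation}
for three explicit functions $G^c$. The whole product, its potentiality and the Gau\ss--Manin equations can be read off from \eqref{eq:intro}.

Several ingredients come from earlier work. An identity of the shape \eqref{eq:intro} is an open WDVV equation in the form studied by Alcolado \cite{Alc}. Almeida \cite{Alm} derived it for Hurwitz spaces from their known Frobenius structure (see also \cite{PS}), and \cite[Proposition~4.5]{NST} lists its components in our case. Here we prove it first, for all indices at once, and deduce the Frobenius structure from it. Periods of $F\,dw$ as flat coordinates, and residue formulas for the two metrics, are taken from \cite[Lecture~5]{Du1}. The use of a theta quotient to evaluate the intersection form follows \cite{Du1,Be,RS}. Our treatment of the higher residues is the usual uniqueness argument for formal solutions at a semi-simple irregular singular point \cite{Du2}.

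Section~\ref{sec:prelim} collects the classical facts that we use. The first half of Section~\ref{sec:frob} proves (i), ending with Corollary~\ref{cor:one}, and the second half proves (ii), ending with Corollary~\ref{cor:two}. The further results of \cite{NST}, on exceptional collections, the Lyashko--Looijenga map and the Gamma integral structure, are neither used nor reproved.

\section{Preliminaries}\label{sec:prelim}

\subsection{Elliptic functions}
Let $w=\tpi\,z$, $t_3=\tpi\,\tau$ and $\Lambda=\tpi\,\ZZ+t_3\ZZ$. A prime denotes $\p/\p w$, and we set
\[
h^+(w):=h(w+t_3).
\]
We call $h$ \emph{periodic} if $h(w+\tpi)=h(w)$, and \emph{elliptic} if in addition $h^+=h$. The following facts can be found in \cite[Chapters~1 and~18]{L} and \cite[Chapters~20 and~21]{WW}.

The Weierstrass function of $\Lambda$ is $\wp(w)=(\tpi)^{-2}\wp(z;1,\tau)=w^{-2}+O(w^2)$. It is even and of degree two on $\CC/\Lambda$. Its critical points are the half-periods
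\[
w_1=\pi\sqrt{-1},\qquad w_2=\pi\sqrt{-1}+t_3/2,\qquad w_3=t_3/2 .
\]
They are non-degenerate and have distinct critical values.

Let $E_2(\tau)=1-24\sum_{n\ge1}\sigma_1(n)e^{nt_3}$, and let $v$ be the odd antiderivative of $\wp-E_2/12$. The values of the two quasi-periods of the Weierstrass $\zeta$-function amount to
\begin{equation}\label{eq:v}
v(w+\tpi)=v(w),\qquad v^+=v+1 .
\end{equation}

The theta function $\vartheta(z)=\vartheta_{11}(z;\tau)$ is holomorphic and odd. Its zeros are simple and form the lattice $\ZZ+\ZZ\tau$, and
\begin{equation}\label{eq:theta}
\vartheta(z+m+n\tau)=(-1)^{m+n}e^{-\pi\sqrt{-1}(n^2\tau+2nz)}\vartheta(z),\qquad m,n\in\ZZ .
\end{equation}

Let $\Pi$ be the parallelogram with vertex $w_0=-(\tpi+t_3)/4$ and sides $\tpi$ and $t_3$. It meets $\frac12\Lambda$ only in the interior points $0,w_1,w_2,w_3$. For a periodic meromorphic function $h$ without poles on the side $[w_0,w_0+\tpi]$, define its \emph{mean} by
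\[
\langle h\rangle:=\frac1{\tpi}\int_{w_0}^{w_0+\tpi}h\,dw .
\]
We have $\langle h'\rangle=0$. By Cauchy's theorem the mean is unchanged by small translations of $w$, so it commutes with differentiation in parameters. If $h$ has no poles on $\p\Pi$, the integrals over the two sides parallel to $t_3$ cancel, and the residue theorem gives
\begin{equation}\label{eq:res}
\sum_{q\in\Pi}\Res_{w=q}h\,dw=\langle h-h^+\rangle .
\end{equation}

\subsection{Frobenius manifolds}
A \emph{Frobenius structure of dimension $d$} on a complex manifold is a tuple $(\circ,\eta,e,E)$ with the following properties. The form $\eta$ is a flat holomorphic metric, and $\circ$ is a commutative associative product on the tangent sheaf with flat unit $e$. In flat coordinates, $\eta(\p_a\circ\p_b,\p_c)$ is locally the tensor of third derivatives of a function, called the potential. Finally, $\Lie_E(\circ)=\circ$ and $\Lie_E\eta=(2-d)\eta$. The \emph{rank} is the dimension of the manifold.

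Write $U$ for the operator $E\circ-$. The \emph{intersection form} $g$ is the form $\eta(U-,-)$, carried to the cotangent sheaf by $\eta$. Where $U$ is invertible, the dual metric on the tangent sheaf is $g^\vee=\eta(U^{-1}-,-)$. The axioms give $\Lie_e\eta=0$, $\Lie_e(\circ)=0$ and $[e,E]=e$, and hence
\begin{equation}\label{eq:lie}
\Lie_e g=\eta^{-1}.
\end{equation}

\section{Frobenius structure}\label{sec:frob}

We use the coordinates \eqref{eq:t} on $M$ and on $\overline M:=\CC^2\times\HH$. Derivatives in $t$ are always taken at fixed $w$. We write
\[
h_a=\p_ah,\qquad dh=\sum_ah_a\,dt_a,\qquad \Hess h=\sum_{a,b}h_{ab}\,dt_a\,dt_b .
\]
Products of differentials are symmetric products. Means, residues and $h\mapsto h^+$ are applied to their coefficients.

The unfolding is $F=s_1+s_2^2\wp=t_1+t_2^2v'$, so $\langle F\rangle=t_1$. Set
\[
\Psi:=t_1w+t_2^2v,\qquad Q:=t_1t_3+t_2^2,\qquad f:=\frac{(dF)^2}{F'} .
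\]
Then $\Psi'=F$ and $\Psi=-t_2^2w^{-1}+s_1w+O(w^3)$. Differentiating this expansion gives
\begin{equation}\label{eq:laurent}
\begin{gathered}
F'=-2t_2^2\,w^{-3}+O(w),\qquad dF=2t_2\,dt_2\,w^{-2}+ds_1+O(w^2),\\
\Hess\Psi=-2\,dt_2^2\,w^{-1}+(\Hess s_1)\,w+O(w^3).
\end{gathered}
\end{equation}

\begin{lem}\label{lem:jump}
The forms $dF$, $f$ and $\Hess\Psi$ are periodic, and
\begin{align}
dF-(dF)^+&=F'\,dt_3,\label{eq:j1}\\
f-f^+&=2\,dt_3\,dF-F'\,dt_3^2,\label{eq:j2}\\
\Hess\Psi-(\Hess\Psi)^+&=2\,dt_3\,dF-F'\,dt_3^2-\Hess Q .\label{eq:j3}
\end{align}
\end{lem}
\begin{proof}
The functions $F$ and $v$ are periodic and $\Hess(t_1w)=0$, which gives the first assertion. Differentiating $F(w+t_3;t)=F(w;t)$ in $t$ gives \eqref{eq:j1}, and \eqref{eq:j2} follows. By \eqref{eq:v} we have $\Psi(w+t_3;t)=\Psi(w;t)+Q$. Differentiating this twice gives
\[
(\Hess\Psi)^++2\,dt_3\,(dF)^++F'\,dt_3^2=\Hess\Psi+\Hess Q,
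\]
which is \eqref{eq:j3} in view of \eqref{eq:j1}.
\end{proof}

\subsection{Residue pairing and Kodaira--Spencer map}
Let $u_i=F(w_i)$ be the three critical values. They are distinct at every point of $M$. The algebra of functions on the critical set is $\cO_M^3$. Since $F'(w_i)=0$, we have $(dF)(w_i)=du_i$. The Kodaira--Spencer map and the residue pairing of $dw$ are therefore
\begin{equation}\label{eq:defeta}
{\rm KS}:\cT_M\to\cO_M^3,\quad \xi\mapsto(\xi u_i)_i,\qquad\quad
\eta:=\sum_{i=1}^3\Res_{w=w_i}f\,dw=\sum_{i=1}^3\frac{du_i^2}{F''(w_i)} .
\end{equation}

\begin{prop}\label{prop:eta}
We have $\eta=2\,dt_1\,dt_3+2\,dt_2^2$, and ${\rm KS}$ is an isomorphism.
\end{prop}
\begin{proof}
Besides the $w_i$, the only pole of $f$ in $\Pi$ is $0$, with residue $-2\,dt_2^2$ by \eqref{eq:laurent}. Thus \eqref{eq:res} and \eqref{eq:j2} give
\[
\eta-2\,dt_2^2=2\,dt_3\,d\langle F\rangle=2\,dt_3\,dt_1 .
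\]
In particular $\eta$ is non-degenerate. By \eqref{eq:defeta}, the forms $du_1,du_2,du_3$ are then independent at every point.
\end{proof}

Let $\circ$ be the product on $\cT_M$ induced by ${\rm KS}$. It is semi-simple everywhere, with $\eta$-orthogonal idempotents $\varepsilon_i=\p/\p u_i$. The vector fields
\[
e=\p_1,\qquad E=\sum_ad_at_a\p_a,\quad (d_1,d_2,d_3)=(1,\tfrac12,0),
\]
satisfy $eF=1$ and $EF=F$. Hence $e=\sum_i\varepsilon_i$ is the unit, and $U\varepsilon_i=u_i\varepsilon_i$.

\subsection{Product and potential}
The next proposition is the identity \eqref{eq:intro}.

\begin{prop}\label{prop:key}
Put $G^1=\frac12\langle F^2\rangle$, $G^2=s_1t_2$ and $G^3=Q$. Then
\begin{equation}\label{eq:key}
(dF)^2-F'\Hess\Psi=\sum_{c=1}^3F_c\Hess G^c .
\end{equation}
\end{prop}
\begin{proof}
The left-hand side $R=F'(f-\Hess\Psi)$ is periodic and holomorphic off $\Lambda$. Lemma~\ref{lem:jump} gives $R-R^+=F'\Hess Q$ and $F_3-F_3^+=F'$. So $R-F_3\Hess G^3$ is elliptic.

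By \eqref{eq:laurent}, the terms in $w^{-4}$ cancel in $R$, and
\[
R=\bigl(4t_2\,dt_2\,ds_1+2t_2^2\Hess s_1\bigr)w^{-2}+O(1)=2t_2(\Hess G^2)\,w^{-2}+O(1).
\]
Moreover $F_3=O(1)$, while $F_2=2t_2w^{-2}+O(1)$ is elliptic. By Liouville's theorem, $R-F_3\Hess G^3-F_2\Hess G^2$ is independent of $w$, and so equals its mean. Since $\langle F_2\rangle=\langle F_3\rangle=0$, this mean is $\langle R\rangle$. Integration by parts gives
\[
\langle R\rangle=\langle (dF)^2+F\Hess F\rangle=\Hess G^1=F_1\Hess G^1 .\qedhere
\]
\end{proof}

\begin{prop}\label{prop:pot}
The tuple $(\circ,\eta,e,E)$ is a Frobenius structure of dimension $1$ on $M$ with potential \eqref{eq:pot}. It extends to a Frobenius structure on $\overline M$.
\end{prop}
\begin{proof}
Evaluating \eqref{eq:key} at the critical points gives $\p_a\circ\p_b=\sum_cG^c_{ab}\,\p_c$. Hence the tensor $C_{abc}=\eta(\p_a\circ\p_b,\p_c)$, which is symmetric by \eqref{eq:defeta}, satisfies
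\[
C_{ab1}=G^3_{ab},\qquad C_{ab2}=2G^2_{ab},\qquad C_{ab3}=G^1_{ab}.
\]
By inspection $G^3=\p_1\cF$ and $2G^2=\p_2\cF$. Since $G^1=\frac12t_1^2+\frac12t_2^4\langle (v')^2\rangle$, the difference $G^1-\p_3\cF$ has the form $t_2^4\,k(t_3)$. Applying $\p_2^2$ gives $12t_2^2k=C_{223}-C_{232}=0$. Thus $G^1=\p_3\cF$, and $C_{abc}=\p_a\p_b\p_c\cF$.

The conditions on $E$ follow from $\Lie_E\eta=\eta$ and $E\cF=2\cF$. All the data are holomorphic on $\overline M$ and $\eta$ is constant, so the axioms hold there by continuity.
\end{proof}

\begin{rem}
Let a dot denote $d/dt_3$. The associativity relation $\eta(\p_2\circ\p_2,\p_3\circ\p_3)=\eta(\p_2\circ\p_3,\p_2\circ\p_3)$ reads $\dddot E_2=E_2\ddot E_2-\frac32\dot E_2^2$. So Chazy's equation is a consequence of the argument.
\end{rem}

\subsection{Primitive form}
We first recall the definitions, following \cite{SaTa} and \cite[Section~2]{IST}; for families of curves see \cite[Sections~2 and~3]{M}. Let $\cB$ be the sheaf on $M$ of meromorphic functions of $(w;t)$, $w\in\CC$, that are holomorphic for $w\notin\Lambda$. Let $\cA\subset\cB$ be the subsheaf of elliptic functions. With a formal variable $u$, the filtered de Rham cohomology is
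\[
\cH_F^{(0)}=\cA[[u]]/D\cA[[u]],\qquad \cH_F=\cH_F^{(0)}[u^{-1}],\qquad D:=u\,\p_w+F'.
\]
Here the class $[h]$ stands for the form $h\,dw$. By \eqref{eq:v}, the vector field $\p_a+\delta_{a3}v\,\p_w$ is a lift of $\p_a$ to the family of punctured curves $(\CC\setminus\Lambda)/\Lambda$. The Gau\ss--Manin connection is the Lie derivative along a lift, twisted by $e^{F/u}$:
\begin{equation}\label{eq:GM}
u\nabla_{\p_a}[h]=[u h_a+F_ah+\delta_{a3}D(vh)],\qquad
\nabla_{u\p_u}[h]=[u\p_uh]-u^{-1}[Fh].
\end{equation}
The higher residue pairing $K_F:\cH_F\times\cH_F\to\cO_M((u))$ is $\cO_M$-bilinear. We need only the following three of its defining properties:
\begin{enumerate}
\item[(K1)] $K_F(u\alpha,\beta)=-K_F(\alpha,u\beta)=uK_F(\alpha,\beta)$;
\item[(K2)] $K_F([h],[k])=u\sum_i\Res_{w=w_i}(hk/F')\,dw+O(u^2)$ for $h,k\in\cA[[u]]$;
\item[(K3)] $u\p_uK_F(\alpha,\beta)=K_F(\nabla_{u\p_u}\alpha,\beta)+K_F(\alpha,\nabla_{u\p_u}\beta)$.
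\end{enumerate}

\begin{defn}
Let $\zeta$ be a section of $\cH_F^{(0)}$, and put $\omega_\xi=u\nabla_\xi\zeta$ for $\xi\in\cT_M$. Then $\zeta$ is a \emph{primitive form with minimal exponent $r$} if the following hold for all $\xi,\chi\in\cT_M$:
\begin{enumerate}
\item[(P1)] $\omega_e=\zeta$, and $\xi\mapsto\omega_\xi$ induces an isomorphism $\cT_M[[u]]\cong\cH_F^{(0)}$;
\item[(P2)] $K_F(\omega_\xi,\omega_\chi)\in u\,\cO_M$;
\item[(P3)] $\nabla_{u\p_u+E}\,\zeta=r\zeta$;
\item[(P4)] $u\nabla_\xi\omega_\chi=\omega_{\xi\circ\chi}+u\,\omega_{\nabla^0_\xi\chi}$ for some connection $\nabla^0$ on $\cT_M$;
\item[(P5)] $\nabla_{u\p_u}\omega_\xi=-u^{-1}\omega_{U\xi}+\omega_{N\xi}$ for some endomorphism $N$ of $\cT_M$.
\end{enumerate}
The metric of the associated Frobenius structure is $u^{-1}K_F(\omega_\xi,\omega_\chi)$.
\end{defn}

\begin{cor}\label{cor:one}
The class $\zeta=[1]$ of $dw=\tpi\,dz$ is a primitive form with minimal exponent $0$. Its Frobenius structure is that of Proposition~\ref{prop:pot}.
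\end{cor}
\begin{proof}
(P1). By \eqref{eq:GM}, $\omega_{\p_a}=[h^{(a)}]$ with $h^{(a)}=F_a+\delta_{a3}Dv$. In particular $\omega_e=\zeta$. Consider the map
\[
\cO_M^3[[u]]\oplus\cA[[u]]\longrightarrow\cA[[u]],\qquad ((\xi^a),k)\longmapsto\sum_a\xi^ah^{(a)}+Dk .
\]
It is bijective modulo $u$, because ${\rm KS}$ is bijective and $F'\cA$ is the ideal of functions vanishing at $w_1,w_2,w_3$. It is therefore bijective, which proves (P1).

(P4). The operator $D$ is injective on $\cB[[u]]$, as one sees from the lowest power of $u$. It also commutes with translations by $\Lambda$. So $k\in\cB[[u]]$ is elliptic whenever $Dk$ is, and $\cH_F^{(0)}$ embeds in $\cB[[u]]/D\cB[[u]]$. The operator $u\p_a+F_a$ commutes with $D$, so it acts on this larger quotient, where it extends $u\nabla_{\p_a}$ by \eqref{eq:GM}. Computing there, we have $\omega_{\p_b}=[F_b]$, and Proposition~\ref{prop:key} gives
\[
u\nabla_{\p_a}\omega_{\p_b}=[uF_{ab}+F_aF_b]=\Bigl[\sum_cG^c_{ab}F_c+D\Psi_{ab}\Bigr]=\omega_{\p_a\circ\p_b}.
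\]
This is (P4), with $\nabla^0$ the Levi-Civita connection of $\eta$.

(P3) and (P5). Since $EF=F$ and $d_3=0$, formula \eqref{eq:GM} gives $\nabla_{u\p_u+E}[h]=[(u\p_u+E)h]$. Taking $h=1$ proves (P3) with $r=0$. Taking $h=h^{(a)}$ gives $\nabla_{u\p_u+E}\,\omega_{\p_a}=(1-d_a)\omega_{\p_a}$. By (P4) we have $\nabla_E\omega_{\p_a}=u^{-1}\omega_{U\p_a}$, so (P5) holds with $N\p_a=(1-d_a)\p_a$.

(P2). By (K2) we can write $K_F(\omega_\xi,\omega_\chi)=\sum_{n\ge0}u^{n+1}K_n(\xi,\chi)$ with $K_0=\eta$. The operator $\mu=N-\frac12={\rm diag}(-\frac12,0,\frac12)$ is skew-symmetric for $\eta$. Its matrix in the orthogonal basis $(\varepsilon_i)$ therefore has zero diagonal. Substituting (P5) in (K3) and using (K1), we find
\begin{equation}\label{eq:rec}
K_{n+1}(\xi,U\chi)-K_{n+1}(U\xi,\chi)=nK_n(\xi,\chi)-K_n(\mu\xi,\chi)-K_n(\xi,\mu\chi).
\end{equation}
Suppose that the right-hand side vanishes for some $n$, as it does for $n=0$. Then $K_{n+1}(\varepsilon_i,\varepsilon_j)=0$ for $i\ne j$, since $u_i\ne u_j$. Equation \eqref{eq:rec} for $n+1$, with $\xi=\chi=\varepsilon_i$, now reads $0=(n+1)K_{n+1}(\varepsilon_i,\varepsilon_i)$. Hence $K_{n+1}=0$, and the right-hand side vanishes for $n+1$. By induction, $K_F(\omega_\xi,\omega_\chi)=u\,\eta(\xi,\chi)$.
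\end{proof}

\subsection{Elliptic Weyl group and its invariants}\label{sec:weyl}
The group $\tW$ of \cite{NST} acts on $\tE$ through three generating reflections $r_1,r_2,r_3$, namely
\begin{equation}\label{eq:refl}
(\phi,x,\tau)\longmapsto(\phi-2nx+n^2\tau+mn,\ m+n\tau-x,\ \tau)
\end{equation}
for $(m,n)=(1,0),(1,1),(0,1)$ respectively. Put $\Phi=\tpi\,\phi$ and $X=\tpi\,x$. The form $g_{\tW}$ is the dual of the invariant metric
\[
2\,d\Phi\,dt_3-2\,dX^2 .
\]
For $k\ge0$, let $S_k^{\rm inv}$ be the space of $\tW$-invariant holomorphic functions of the form $e^{k\Phi/2}h(x,\tau)$. By definition, $\tE/\!/\tW$ is the analytic spectrum of $S^{\rm inv}=\bigoplus_kS_k^{\rm inv}$. Set
\[
y_2=e^{\Phi/2}\frac{\vartheta(x)}{(\p_z\vartheta)(0)},\qquad y_1=y_2^2\,\wp(X),\qquad
\rho:\tE\to\overline M,\quad (s_1,s_2,\tau)=(-y_1,y_2,\tau).
\]
Both $y_1$ and $y_2$ are holomorphic on $\tE$.

\begin{prop}[cf.\ {\cite[Section~4.5]{Sa2}}]\label{prop:chev}
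The algebra $S^{\rm inv}$ is the polynomial algebra $\cO(\HH)[y_1,y_2]$. The map $\rho$ identifies $\tE/\!/\tW$ with $\overline M$ and $\tE^o/\tW$ with $M$, and it carries $\p/\p\Phi$ to $E$.
\end{prop}
\begin{proof}
By \eqref{eq:theta}, the reflection \eqref{eq:refl} multiplies $y_2$ by $(-1)^{(m+1)(n+1)}=1$. So $y_2\in S_1^{\rm inv}$ and $y_1\in S_2^{\rm inv}$, which also gives the assertion about $E$.

The elements $r_2r_3$ and $r_2r_1$ translate $x$ by $1$ and by $\tau$, and $r_1r_2r_3$ sends $(\phi,x)$ to $(\phi+1,-x)$. Hence, for $y\in S_k^{\rm inv}$, the quotient $y/y_2^k$ is an even elliptic function of $X$ with poles only on $\Lambda$, of order at most $k$. Subtracting powers of $\wp(X)$ to remove the pole, we write it uniquely as $\sum_{0\le2j\le k}a_j(\tau)\wp(X)^j$ with $a_j$ holomorphic. Thus $y=\sum_ja_j(\tau)y_1^jy_2^{k-2j}$ in a unique way.

Given a point of $M$, the equation $\wp(X)=-s_1/s_2^2$ has a solution $X\notin\Lambda$, unique up to sign and $\Lambda$. The equation $y_2=s_2$ then determines $\phi$ modulo $2\ZZ$, that is, up to powers of $(r_1r_2r_3)^2$. So the fibres of $\rho$ over $M$ are exactly the $\tW$-orbits in $\tE^o$.
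\end{proof}

\subsection{Intersection form and comparison of Frobenius structures}
Let $g$ be the intersection form of the Frobenius structure on $\overline M$ given by Proposition~\ref{prop:pot}.

\begin{prop}\label{prop:g}
The form induced by $g_{\tW}$ on $\tE/\!/\tW=\overline M$ is $g$. That is, $g_{\tW}(\rho^*dt_a,\rho^*dt_b)=\rho^*\bigl(g(dt_a,dt_b)\bigr)$ for all $a,b$.
\end{prop}
\begin{proof}
Both sides are holomorphic on $\tE$, so we may assume that $X$ is small and non-zero. Pull everything back by $\rho$, and put $\theta(w)=\vartheta(w/\tpi)$. Then
\begin{equation}\label{eq:factor}
F=y_2^2\bigl(\wp(w)-\wp(X)\bigr)=\frac{e^{\Phi}}{4\pi^2}\cdot\frac{\theta(w+X)\,\theta(w-X)}{\theta(w)^2},
\end{equation}
because both expressions are elliptic, with the same divisor and the same leading term $y_2^2w^{-2}$. In particular the $u_i$ are non-zero, and \eqref{eq:defeta} gives
\[
g^\vee=\sum_i\frac{du_i^2}{u_iF''(w_i)}=\sum_i\Res_{w=w_i}\frac fF\,dw .
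\]
By \eqref{eq:laurent}, $f/F$ is regular at $w=0$. At the simple zeros $w=\pm X$ of $F$ we have $dF=\mp F'\,dX$, so $f/F$ has residue $dX^2$ at each of them. Therefore \eqref{eq:res} and \eqref{eq:j2} give
\[
\rho^*g^\vee+2\,dX^2=2\,dt_3\,\langle dF/F\rangle-dt_3^2\,\langle F'/F\rangle .
\]
The functions $\theta'/\theta$ and $(\p_3\theta)/\theta$ are periodic, so their means do not change when $w$ is replaced by $w\pm X$. In the means of the logarithmic derivatives of \eqref{eq:factor}, the contributions of the theta factors thus cancel. This leaves $\langle dF/F\rangle=d\Phi$ and $\langle F'/F\rangle=0$, so that
\[
\rho^*g^\vee=2\,d\Phi\,dt_3-2\,dX^2 .
\]
This metric is non-degenerate. Hence $\rho$ is a local isomorphism at the points considered, and the dual forms correspond as well.
\end{proof}

Raise indices with $\eta$, and write $\cF^{ij}=\sum_{a,b}\eta^{ia}\eta^{jb}\cF_{ab}$ and $C^{ij}_k=\p_k\cF^{ij}$. Then $g^{ij}=g(dt_i,dt_j)$ is given by
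\begin{equation}\label{eq:gij}
(g^{ij})=(E\cF^{ij})=\bigl((d_i+d_j)\cF^{ij}\bigr)=
\begin{pmatrix}
-\frac1{12}t_2^4\ddot E_2&-\frac18t_2^3\dot E_2&t_1\\[2pt]
-\frac18t_2^3\dot E_2&\frac12t_1-\frac18t_2^2E_2&\frac12t_2\\[2pt]
t_1&\frac12t_2&0
\end{pmatrix}.
\end{equation}

\begin{cor}\label{cor:two}
There is a unique Frobenius structure on $\tE/\!/\tW$ with intersection form $g_{\tW}$, unit $\p/\p t_1$ and Euler vector field $\p/\p\Phi$. It has rank $3$ and dimension $1$, and $\rho$ identifies its restriction to $\tE^o/\tW$ with the Frobenius manifold of Corollary~\ref{cor:one}.

In terms of the contravariant Christoffel symbols $\Gamma^{ij}_k$ of $g_{\tW}$, it is given by
\[
\eta^{ij}=\p_1g^{ij},\qquad C^{ij}_k=\Gamma^{ij}_k/d_j\quad(j=1,2),\qquad C^{i3}_k=\delta_{ik},
\]
which are the formulas that define it in \cite{NST}.
\end{cor}
\begin{proof}
By Propositions~\ref{prop:chev} and~\ref{prop:g}, the structure of Proposition~\ref{prop:pot} has the required intersection form, unit and Euler vector field.

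Conversely, $g$ and $e$ determine $\eta$ by \eqref{eq:lie}, and then $g$ and $\eta$ determine $U$. On $M$ the vector fields $U^je=\sum_iu_i^j\varepsilon_i$, $j=0,1,2$, form a frame, since the $u_i$ are distinct. Any product with unit $e$ and $E\circ-=U$ satisfies $U^je\circ U^ke=U^{j+k}e$ by associativity. So the product is determined on $M$, and on $\overline M$ by continuity.

Where $g$ is non-degenerate, the $\Gamma^{ij}_k$ are characterized by
\[
\p_kg^{ij}=\Gamma^{ij}_k+\Gamma^{ji}_k,\qquad \sum_ag^{ia}\Gamma^{jk}_a=\sum_ag^{ja}\Gamma^{ik}_a .
\]
The functions $d_jC^{ij}_k$ satisfy the first equation by \eqref{eq:gij}. They satisfy the second because, identifying covectors with vectors by $\eta$, the sum $\sum_ag^{ia}C^{jk}_a=\eta(E\circ dt_i,\,dt_j\circ dt_k)$ is symmetric in $i$ and $j$. Hence $\Gamma^{ij}_k=d_jC^{ij}_k$, as in \cite[Lecture~3]{Du1}. The other two formulas are \eqref{eq:lie} and the unit axiom.
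\end{proof}

\end{document}
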